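\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal{E}}
\title{On the stability of flatness in a nongeometrical interpretation of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
If gravity is regarded as a field on Minkowski spacetime, exact homogeneity
of this field excludes spatial curvature. We prove that this conclusion is
stable. In an elliptic gauge, and for any matter obeying the dominant energy
condition, the time-averaged curvature parameter is bounded linearly by the
amplitude of the inhomogeneities of the field, and the expansion follows the
flat Friedmann law with a relative error that does not grow with time. No
symmetry, no limiting procedure and no bound on derivatives or on the density
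contrast is assumed. The linear order is optimal.
\end{abstract}

\section{Introduction}

Einstein's theory can be read as the theory of a tensor field $\Phi_{\mu\nu}$
on Minkowski spacetime, with rods and clocks responding to the effective metric
\begin{equation}\label{eff}
g_{\mu\nu}=\eta_{\mu\nu}+\Phi_{\mu\nu}
\end{equation}
\cite{thir}. Nikoli\'c \cite{nik} drew a cosmological consequence from this
nongeometrical interpretation (NGI). If homogeneity means that $\Phi_{\mu\nu}$
is independent of the Cartesian space coordinates, then the only admissible
Robertson--Walker metric is the flat one. The theory of \cite{log} leads to
the same conclusion. It matters that homogeneity refers to translations, since
Minkowski spacetime also has an open slicing, which carries open universes in
massive gravity \cite{glm}.

However, this argument concerns an exact symmetry, whereas the flatness
problem is a problem of stability. The actual gravitational field is nearly
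homogeneous in its values only. Its second derivatives, which determine the
curvature, vary enormously. The nonlinear terms of the Einstein equation might
therefore generate a mean curvature term, and this term might come to dominate
the expansion. The scalar averaged equations do not close, so they do not
decide the matter \cite{buch}, \cite{reir}. Perturbative arguments \cite{baum}
and simulations \cite{adam} indicate that the effect is small. The closest
theorem is due to Green and Wald \cite{gw}, who extended the work of Isaacson
\cite{isa} and Burnett \cite{bur}. They consider a family of metrics that
converges uniformly, has uniformly bounded first derivatives whose products
converge weakly, and obeys the weak energy condition. They prove that, in the
limit, the inhomogeneities act as a traceless source of nonnegative energy. In
vacuum, Huneau and Luk \cite{hl} identify this source as massless Vlasov
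matter, under a wave gauge condition and a further bound on second
derivatives. These theorems give no error estimate for an individual
spacetime, and they exclude strong fields. Their relevance to the actual
Universe has been disputed \cite{buch2}.

Here we prove a quantitative form of the result of \cite{nik} for a single
inhomogeneous solution. We use the fact, stressed in \cite{nik}, that the NGI
requires a coordinate condition. With a suitable one, the gradient bound that
\cite{gw} has to assume can be derived, in mean square, from the Einstein
equation. A virial identity then bounds the curvature term by the
energy-weighted amplitude of the inhomogeneities. The estimate is local, allows
regions of strong field, has the optimal order, and is uniform over any number
of $e$-folds.

\section{Inhomogeneous cosmology in the NGI}

We use the signature $(-+++)$ and set Newton's constant and the speed of light
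to one. In the Cartesian coordinates of the background, we write (\ref{eff}) as
\begin{equation}\label{adm}
ds^2=-N^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt)\;,
\end{equation}
\begin{equation}
\gamma_{ij}=a^2(t)\,e^{2\phi}\,\tg_{ij}\;,\qquad \det\tg_{ij}=1\;,\qquad
\tg^{ij}=\delta^{ij}+h^{ij}\;.
\end{equation}
All fields are smooth. They are needed only in a ball $|x|\le\ell$, during an
interval of time. Spatial integrals are taken over this ball with the measure
$d^3x$, and averages are defined by
\begin{equation}
\av{f}=\frac1V\int wf\sqrt{\gamma}\;,\qquad V=\int w\sqrt\gamma\;,\qquad
w=\left(1-\frac{|x|^2}{\ell^2}\right)^4 .
\end{equation}
We fix $a$ by $V=a^3\int w$, and we parametrize time so that $\av N=1$. Neither
choice affects whether the field depends on $x$.

Let $K_{ij}=(2N)^{-1}(\partial_t-\mathcal{L}_\beta)\gamma_{ij}$, and split it
as $K^i{}_j=H\delta^i_j+\sigma^i{}_j$ with $\sigma$ traceless. We put
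$|\sigma|^2=\sigma^i{}_j\sigma^j{}_i$. Other norms are Euclidean unless a
metric is indicated. Let $\rho$, $J_i$ and $S_{ij}$ be the energy density,
momentum density and stress measured by observers normal to the slices, and
let $S=\gamma^{ij}S_{ij}$. We make three assumptions.

(i) The coordinate condition is
\begin{equation}\label{gauge}
H=H(t)\;,\qquad \partial_jh^{ij}=0\;.
\end{equation}
This is Dirac's gauge \cite{dirac}, \cite{bon}, with slices of constant mean
curvature. The Robertson--Walker metrics, in the isotropic coordinates used in
\cite{nik}, satisfy it for every $k$.

(ii) The Einstein equation holds, and the source obeys the dominant energy
condition. Thus $|J|_\gamma\le\rho$, and the eigenvalues of $S^i{}_j$ lie in
$[-\rho,\rho]$. A cosmological constant $\Lambda\ge0$ is included in the source.

(iii) For some constant $A$, not necessarily small,
$|\ln N|+|\phi|+a|\beta|\le A$. The eigenvalues of $h$ lie in $[-1/5,1/5]$.

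Below, $C$ and the constants implied by $O(\cdot)$ depend only on $A$.

With (\ref{gauge}), the Einstein equation takes the standard form \cite{bon}
\begin{align}
&R+6H^2=16\pi\rho+|\sigma|^2\;,\qquad D_j\sigma^j{}_i=-8\pi J_i\;,\label{con}\\
&\Delta N=3\dot H+N\left[3H^2+|\sigma|^2+4\pi(\rho+S)\right] ,\label{lap}\\
&(\partial_t-\mathcal{L}_\beta)\sigma^i{}_j=-3NH\sigma^i{}_j+X^i{}_j
 -\tfrac13X^k{}_k\delta^i_j\;,\label{shear}
\end{align}
where $X_{ij}=D_iD_jN-NR_{ij}+8\pi NS_{ij}$, and $D$, $\Delta$, $R_{ij}$ and
$R$ belong to $\gamma_{ij}$. As in \cite{reir}, we average with the lapse as a
weight. Define
\begin{equation}
\bar\rho=\av{N\rho}\;,\quad \bar p=\frac{\av{NS}}3\;,\quad
\rho_g=\frac{\av{N|\sigma|^2}}{8\pi}\;,\quad
\kappa=\frac{\av{NR}+\av{N|\sigma|^2}}6\;.
\end{equation}
Then (\ref{con}) and (\ref{lap}) give, exactly,
\begin{align}
H^2+\kappa&=\frac{8\pi}3(\bar\rho+\rho_g)\;,\label{f1}\\
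\dot H+H^2&=-\frac{4\pi}3(\bar\rho+3\bar p+2\rho_g)+\frac13\av{\Delta N}\;.\label{f2}
\end{align}
Apart from the last term, which will be shown to be small, these are the
Friedmann equations for the mean matter and for gravitational radiation of
density $\rho_g\ge0$ and pressure $\rho_g/3$. The curvature term is $\kappa$,
and the curvature parameter is $\Omega_K=-\kappa/H^2$. For a Robertson--Walker
metric with scale factor $b(t)$, one has $\kappa=k/b^2$.

Now we need a measure of inhomogeneity. Let $L=a\ell$ be the physical radius of
the ball, let $M^2=H^2+L^{-2}$, and put
\begin{align}
u&=|N-1|+|\phi|+a|\beta|+|h|\;,\\
\E&=M^2+w\left[\rho+|\sigma|^2+|\partial\beta|^2
 +a^{-2}\left(|\partial N|^2+|\partial\phi|^2+|\partial h|^2\right)\right] ,\\
\epsilon(t)&=\frac{\int u\,\E}{\int\E}\;\le\;\sup_{|x|\le\ell}u\;.\label{eps}
\end{align}
Here $\partial$ denotes spatial derivatives. The number $\epsilon$ is the mean
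amplitude of the inhomogeneous part of the field, weighted with a positive
energy density. It vanishes precisely when the field is homogeneous and
isotropic in the sense of \cite{nik}. It may be replaced below by $\sup u$,
which contains no derivatives. The advantage of (\ref{eps}) is that a region of
strong field counts only in proportion to its share of the energy.

\medskip\noindent
{\bf Theorem 1.} {\em Assume (i)--(iii), and let
$Y=-\frac1{12}\av{\sigma^i{}_jh^{ij}}$. Then, at every instant,
$\int\E\le CM^2\ell^3$ and}
\begin{align}
|\kappa-\dot Y|&\le C\epsilon M^2\;, & |Y|&\le C\epsilon M\;,\label{main}\\
|\av{\Delta N}|&\le C\epsilon M^2\;, & \av{NR}&\le C\epsilon M^2\;.\label{aux}
\end{align}
{\em Moreover, $|\dot a/a-H|\le C\epsilon M$.}
\medskip

Thus the curvature term is small, except for the time derivative of a small
quantity. The proof is given in Sec.~3. Its consequence for the flatness
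problem is the following.

\medskip\noindent
{\bf Theorem 2.} {\em There is a number $\delta_0>0$, depending only on $A$,
with the following property. Suppose that on an interval $[t_0,t_1)$, finite or
infinite, (i)--(iii) hold, $H>0$, and}
\begin{equation}\label{del}
\epsilon\left(1+\frac1{H^2L^2}\right)\le\delta
\end{equation}
{\em for a constant $\delta$ with $0<\delta\le\delta_0$. Then, on every compact
subinterval that contains $n=\int H\,dt\ge1$ $e$-folds,}
\begin{equation}\label{omega}
\left|\frac1n\int\Omega_K\,H\,dt\right|\le C\delta\;.
\end{equation}
{\em Furthermore, there is an exactly flat Friedmann universe,}
\begin{equation}\label{flat}
H_*^2=\frac{8\pi}3(\bar\rho+\rho_r)\;,\qquad
\dot H_*+H_*^2=-\frac{4\pi}3(\bar\rho+3\bar p+2\rho_r)\;,
\end{equation}
{\em containing the same mean matter together with radiation of density
$\rho_r\ge-C\delta H^2$, such that}
\begin{equation}\label{track}
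|H-H_*|\le C\delta H\qquad\mbox{\em throughout }[t_0,t_1)\;.
\end{equation}

If the ball is at least as large as the Hubble radius, the left-hand side of
(\ref{del}) is at most $2\epsilon$. Note that $C$ does not depend on the
duration of the expansion, and that no initial condition on the curvature is
imposed separately.

Let us derive Theorem 2 from Theorem 1. By (\ref{del}),
$\epsilon M^2\le\delta H^2$ and $\epsilon M\le\delta H$. The first constraint
in (\ref{con}) and the second estimate in (\ref{aux}) give
\begin{equation}\label{crit}
16\pi\bar\rho+8\pi\rho_g\le(6+C\delta)H^2\;.
\end{equation}
Since $|\bar p|\le\bar\rho$, equation (\ref{f2}) then gives
\begin{equation}\label{hdot}
-3-C\delta\le\dot H/H^2\le C\delta\;.
\end{equation}
Therefore, by (\ref{main}),
\[
\Omega_KH=-\frac{d}{dt}\frac YH-\frac{Y\dot H}{H^2}+O(\delta H)
 =-\frac{d}{dt}\frac YH+O(\delta H)\;.
\]
As $Y/H=O(\delta)$, integration yields (\ref{omega}).

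Next, add (\ref{f1}) and (\ref{f2}). The radiation drops out, and Theorem 1
leaves
\begin{equation}\label{trace}
\frac d{dt}(H+Y)+2H^2=\frac{4\pi}3(\bar\rho-3\bar p)+O(\delta H^2)\;.
\end{equation}
Let $H_*$ solve $\dot H_*+2H_*^2=\frac{4\pi}3(\bar\rho-3\bar p)$ with
$H_*(t_0)=H(t_0)$. Define $\rho_r$ by the first equation in (\ref{flat}). The
second one then holds identically. Put $\zeta=(H+Y-H_*)/H$. As long as
$|\zeta|\le1$, we have $H^2-H_*^2=H^2[2\zeta-\zeta^2+O(\delta)]$, so
(\ref{trace}) becomes
\begin{equation}
\frac{\dot\zeta}H=-\left(4+\frac{\dot H}{H^2}\right)\zeta+2\zeta^2+r\;.
\end{equation}
Here $|r|\le C_1\delta$ and $|\zeta(t_0)|\le C_1\delta$, with $C_1=C_1(A)$.
Choose $\delta_0$ so that $4C_1\delta_0\le1/8$ and, by (\ref{hdot}),
$4+\dot H/H^2\ge3/4$. Whenever $|\zeta|=4C_1\delta$, we then have
\[
\frac1H\frac{d|\zeta|}{dt}\le-\frac12|\zeta|+C_1\delta<0\;.
\]
Hence $|\zeta|$ never reaches $4C_1\delta$. It follows that $H_*$ exists on the
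whole interval and satisfies (\ref{track}). The lower bound on $\rho_r$ follows
from (\ref{track}) and (\ref{crit}). This proves Theorem 2.

\section{The question of large field gradients}

The difficulty in Theorem 1 is that the amplitude of the field says nothing, by
itself, about its gradients. We first bound the gradients in mean square. We
then contract the evolution equation with the field and integrate by parts.
The idea of multiplying the Einstein equation by the perturbation goes back to
\cite{bur}, \cite{gw}.

Fix an instant $t$, and rescale $x$ by a constant so that $a=1$ and $\ell=L$ at
this instant. This changes none of the assertions. The weight vanishes to
fourth order on the boundary of the ball, so no boundary terms will arise. It
satisfies $|\partial w|\le C\sqrt w/L$ and $|\partial^2w|\le C/L^2$. Hence, if
$Z$ and $Z'$ are any of $M$, $\sqrt\rho$, $|\sigma|$, $|\partial N|$,
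$|\partial\beta|$, $|\partial\phi|$, $|\partial h|$, then
\begin{equation}\label{rule}
wZZ'+|\partial w|\,Z+|\partial^2w|\le C\E\;.
\end{equation}
Let $\E_0$ be $\E$ without the terms $|\partial N|^2$ and $|\partial\beta|^2$.
If these two gradients are omitted, (\ref{rule}) holds with $\E_0$.

We mark with a tilde the objects belonging to $\tg_{ij}$. By (\ref{gauge}),
\[
\tilde\Delta f=\partial_i(\tg^{ij}\partial_jf)=\tg^{ij}\partial_i\partial_jf\;,
\]
so $\tilde\Delta$ is symmetric with respect to $d^3x$ and
$|\tilde\Delta w|\le C/L^2$. We use the following identities (Eqs.~(31), (34)
and (48) of \cite{bon}, in our notation):
\begin{align}
R_{ij}&=\tilde R_{ij}-\tilde D_i\tilde D_j\phi+\partial_i\phi\,\partial_j\phi
 -(\tilde\Delta\phi+|\partial\phi|_{\tg}^2)\tg_{ij}\;,\label{ric}\\
e^{2\phi}R&=\tilde R-4\tilde\Delta\phi-2|\partial\phi|^2_{\tg}\;,\qquad
\tilde R=-\tfrac14P+\tfrac12Q\;,\label{scal}
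\end{align}
where
\[
P=\tg^{kl}\tg_{im}\tg_{jn}\,\partial_kh^{ij}\partial_lh^{mn}\;,\qquad
Q=\tg_{ij}\,\partial_kh^{il}\partial_lh^{jk}\;.
\]
Replacing $\tg_{ij}$ by $\delta_{ij}$ in $Q$ gives, because of the gauge, a
double divergence:
\begin{equation}\label{q0}
Q_0=\partial_kh^{il}\partial_lh^{ik}=\partial_k\partial_l(h^{il}h^{ik})\;,
\qquad \left|\int wQ_0\right|\le\frac C{L^2}\int|h|^2\;.
\end{equation}

{\em The spatial metric.} By (iii), the eigenvalues of $\tg^{ij}$ lie in
$[4/5,6/5]$ and those of $\tg_{ij}$ lie in $[5/6,5/4]$. Thus
$P\ge\frac59|\partial h|^2$ and $|Q-Q_0|\le\frac14|\partial h|^2$, which gives
\begin{equation}\label{coer}
-\tilde R\ge\tfrac1{72}|\partial h|^2-\tfrac12Q_0\;.
\end{equation}
The first constraint in (\ref{con}) reads
\begin{equation}\label{ham}
e^{2\phi}(16\pi\rho+|\sigma|^2)+2|\partial\phi|^2_{\tg}-\tilde R
 =6H^2e^{2\phi}-4\tilde\Delta\phi\;.
\end{equation}
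Integrate it against $w$ and move $\tilde\Delta$ onto $w$. The right-hand side
is then at most $CM^2L^3$. Since $\rho\ge0$, (\ref{q0}) and (\ref{coer}) give
\begin{equation}\label{e0}
\int\E_0\le CM^2L^3\;.
\end{equation}
Equation (\ref{ham}) also shows that $w|\tilde\Delta\phi|\le C\E_0$, whence
\begin{equation}\label{phi}
\int w|\partial\phi|^2_{\tg}=\frac12\int\phi^2\tilde\Delta w
 -\int w\phi\,\tilde\Delta\phi\le C\int u\,\E_0\;.
\end{equation}

{\em The lapse.} We have
$\Delta w=e^{-2\phi}(\tilde\Delta w+\tg^{ij}\partial_i\phi\,\partial_jw)=O(\E_0)$,
so
\begin{equation}\label{dn}
V|\av{\Delta N}|=\left|\int(N-1)\Delta w\,\sqrt\gamma\right|\le C\int u\,\E_0\;.
\end{equation}
Here $V$ is a fixed multiple of $L^3$, and $u\le C$. The average of
(\ref{lap}), together with (\ref{e0}) and $|S|\le3\rho$, gives
$|\dot H|\le CM^2$. Returning to (\ref{lap}), we find $w|\Delta N|\le C\E_0$.
Therefore
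\begin{equation}\label{nn}
\int w|\partial N|_\gamma^2\sqrt\gamma
 =\int\left[\tfrac12(N-1)^2\Delta w-w(N-1)\Delta N\right]\sqrt\gamma
 \le C\int\E_0\;.
\end{equation}

{\em The shift.} Introduce the matrices $G=(\tg^{ij})=1+h$,
$B=(\partial_j\beta^i)$ and $\sigma=(\sigma^i{}_j)$, with $i$ labelling the
rows. The matrix $\sigma G$ is symmetric. The definition of $K_{ij}$ gives
\begin{equation}\label{gdot}
\partial_tG=\beta^k\partial_kG-BG-GB^T+\tfrac23(\tr B)G-2N\sigma G\;.
\end{equation}
The gauge holds at all times, so
$\int\partial_j(w\beta^i)\,\partial_tG^{ij}=0$. Inserting (\ref{gdot}) and
using the boundedness of $\beta$, we obtain
\begin{equation}\label{korn}
\int w\,\tr\left[B^T\left(BG+GB^T-\tfrac23(\tr B)G\right)\right]
 \le C\int\left(\sqrt{w\E_0}\,|B|+\E_0\right) .
\end{equation}
By (iii), each of $\tr(B^TBh)$ and $\tr(B^ThB^T)$ is at most $|B|^2/5$ in
absolute value, and
\[
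\tfrac23|\tr B|\,|\tr(B^Th)|\le\tfrac13(\tr B)^2+\tfrac1{25}|B|^2\;.
\]
The trace in (\ref{korn}) is therefore at least
\[
\tfrac{14}{25}|B|^2+\tr(B^2)-(\tr B)^2
 =\tfrac{14}{25}|B|^2+\partial_j(\beta^i\partial_i\beta^j-\beta^j\partial_i\beta^i)\;.
\]
After an integration by parts, the divergence contributes a term of the same
form as the right-hand side of (\ref{korn}). Young's inequality now gives
$\int w|B|^2\le C\int\E_0$. With (\ref{e0}) and (\ref{nn}), this proves the
first assertion of Theorem 1, and hence
\begin{equation}\label{small}
\int\E\le CM^2L^3\;,\qquad \int u\,\E\le C\epsilon M^2V\;.
\end{equation}

From now on, $\simeq$ denotes equality up to $O(\epsilon M^2V)$. By
(\ref{small}), any term of the kind listed in (\ref{rule}) may be dropped under
the integral if it carries a factor $O(u)$. In particular, (\ref{dn}) proves
the first estimate in (\ref{aux}).

{\em The mean curvature scalar.} By (\ref{scal}),
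\[
V\av{NR}=\int wNe^\phi\left(\tilde R-4\tilde\Delta\phi-2|\partial\phi|^2_{\tg}\right) .
\]
The factor $Ne^\phi=1+O(u)$ may be replaced by 1, since $w$ times the bracket
is $O(\E)$. Next, $\int w\tilde\Delta\phi=\int\phi\,\tilde\Delta w\simeq0$, and
the last term is negligible by (\ref{phi}). Finally,
$\tilde R=-\frac14|\partial h|^2+\frac12Q_0+O(|h||\partial h|^2)$, and
$\int wQ_0\simeq0$ by (\ref{q0}). Thus
\begin{equation}\label{kap}
V\av{NR}\simeq-\frac14\int w|\partial h|^2\;,\qquad
6V\kappa\simeq\int w\left(|\sigma|^2-\frac14|\partial h|^2\right) .
\end{equation}
The first relation completes the proof of (\ref{aux}). The second says that
$\kappa$ measures the difference between the kinetic and the gradient energy of
the field $h$.

{\em The virial identity.} Let $\Pi=\sqrt\gamma\,\sigma$. Since $\tr\Pi=0$,
\[
W\equiv\int w\tr(\Pi G)=\int w\tr(\Pi h)=-12VY\;.
\]
Equation (\ref{shear}) and
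$\partial_t\sqrt\gamma=3NH\sqrt\gamma+\partial_k(\beta^k\sqrt\gamma)$ give
\[
\partial_t\Pi=\partial_k(\beta^k\Pi)-B\Pi+\Pi B
 +\sqrt\gamma\left(X^i{}_j-\tfrac13X^k{}_k\delta^i_j\right) .
\]
Combining this with (\ref{gdot}), and using the symmetry of $\Pi G$, we obtain
the exact identity
\begin{align}
\dot W={}&\int\left(\tfrac23w\tr B-\beta^k\partial_kw\right)\tr(\Pi h)
 -2\int w\tr(B\Pi G)\nonumber\\
 &-2\int wN\tr(\Pi\sigma G)+\int we^\phi F^{ij}X_{ij}\;,\label{vir}
\end{align}
where
\[
F=G^2-\tfrac13(\tr G)G=h+h^2-\tfrac13(\tr h)G\;.
\]
We treat the four integrals in turn.

The first one carries a factor $h$ and is negligible. In the second, $G$ may be
replaced by 1. The second constraint in (\ref{con}) reads
\[
\partial_j\Pi^j{}_i=\sqrt\gamma\left(\tfrac12\sigma^{kl}\partial_i\gamma_{kl}-8\pi J_i\right)
 =O(|\sigma||\partial h|+\rho)\;,
\]
where $\partial_i\phi$ has dropped out because $\sigma$ is traceless. Hence
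\[
\int w\tr(B\Pi)=-\int\beta^i\left(\Pi^j{}_i\,\partial_jw+w\,\partial_j\Pi^j{}_i\right)\simeq0\;.
\]
The third term of (\ref{vir}) is $\simeq-2\int w|\sigma|^2$.

For the fourth, note that $\det G=1$ implies $\tr h=O(|h|^2)$ and
$\tg_{ij}\partial_kh^{ij}=0$. The latter gives
$\partial\tr h=O(|h||\partial h|)$. Together with (\ref{gauge}), this yields
\begin{equation}\label{fprop}
F=O(|h|)\;,\qquad \tg_{ij}F^{ij}=0\;,\qquad \partial_iF^{ij}=O(|h||\partial h|)\;.
\end{equation}
The stress term in $X_{ij}$ is thus negligible. So are all products of first
derivatives in $D_iD_jN$ and in $R_{ij}-\tilde R_{ij}$, while the multiple of
$\tg_{ij}$ in (\ref{ric}) does not contribute. The remaining terms with second
derivatives of $N$ or $\phi$ have the form
\[
\int wvF^{ij}\partial_i\partial_jf
 =-\int\left[F^{ij}\partial_i(wv)+wv\,\partial_iF^{ij}\right]\partial_jf\;,
\]
with $(f,v)=(N,e^\phi)$ or $(\phi,Ne^\phi)$. They are negligible by
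(\ref{fprop}). What is left is $-\int wNe^\phi F^{ij}\tilde R_{ij}$.

The coordinates $x^m$ are harmonic for $\tg_{ij}$, and
$\tilde D_i\tilde D_jx^m=-\tilde\Gamma^m_{ij}$. Bochner's formula, summed over
$m$, therefore gives
\[
(G^2)^{ij}\tilde R_{ij}=\tfrac12\tilde\Delta\tr h-\sum_m|\tilde\Gamma^m|^2_{\tg}\;.
\]
Squaring the Christoffel symbols, one finds
\[
\sum_m|\tilde\Gamma^m|_{\tg}^2=\tfrac34|\partial h|^2-\tfrac12Q_0+O(|h||\partial h|^2)\;.
\]
When we subtract $\frac13(\tr G)\tilde R$, the terms with $Q_0$ cancel, so that
\begin{equation}
F^{ij}\tilde R_{ij}=\tfrac12\tilde\Delta\tr h-\tfrac12|\partial h|^2+O(|h||\partial h|^2)\;.
\end{equation}
The first term is negligible after one integration by parts, because
$\partial\tr h=O(|h||\partial h|)$. Collecting the four contributions and
comparing with (\ref{kap}), we arrive at
\begin{equation}\label{wdot}
\dot W\simeq\int w\left(\tfrac12|\partial h|^2-2|\sigma|^2\right)\simeq-12V\kappa\;.
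\end{equation}

It remains to divide by $V$. From $M(w|\sigma|+|\partial w|)\le C\E$ and
(\ref{small}), we have
\[
|W|\le C\epsilon MV\;,\qquad
|\dot V-3HV|=\left|\int\sqrt\gamma\,\beta^k\partial_kw\right|\le C\epsilon MV\;.
\]
These are the stated bounds on $Y$ and on $\dot a/a-H$. As $\epsilon\le C$,
they also give $Y\dot V/V=O(\epsilon M^2)$. Therefore, by (\ref{wdot}),
\[
\dot Y=-\frac{\dot W}{12V}-Y\frac{\dot V}V=\kappa+O(\epsilon M^2)\;.
\]
This completes the proof of Theorem 1.

\section{The question of sharpness}

Each ingredient of the first estimate in (\ref{main}) is needed. We show this
with three explicit metrics. All of them have $N=1$ and $\beta=0$ and satisfy
(\ref{gauge}). Their sources are defined by the Einstein equation.

Let us begin with the case treated in \cite{nik},
\[
ds^2=-dt^2+b^2(t)\left(1+k|x|^2/4\right)^{-2}d{\bf x}^2\;,
\]
with dust as the source and $|k|\ell^2\le1$. Here $Y=0$, and Theorem 1 gives
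$|k|/b^2\le C\epsilon M^2$ at every instant. For $\epsilon=0$ this is the
conclusion $k=0$ of \cite{nik}. For $k\ne0$ we have $\epsilon\le C|k|\ell^2$,
and $L$ is comparable to $b\ell$. Hence $|\kappa|\ge\epsilon/(CL^2)$. Taking
$\ell$ small, we see that the term $\epsilon/L^2$ can be neither omitted nor
improved in order.

Next consider
\[
ds^2=-dt^2+t^{4/3}e^{2f}d{\bf x}^2\;,\qquad f=\lambda\cos qz\;,\qquad 0<t\le1\;,
\]
with $\lambda$ small. Again $Y=0$, while $H=2/(3t)$ and $\epsilon\le C\lambda$.
The source differs from dust of density $1/(6\pi t^2)$ only by the spatial
curvature, which is $O(\lambda q^2t^{-4/3})$. Thus (ii) holds if
$\lambda q^2=c$, with $c$ a sufficiently small absolute constant. By
(\ref{scal}), $R=-t^{-4/3}e^{-2f}(4f''+2f'^2)$. As $\ell\to\infty$, averages
become averages over a period, and
\[
\kappa\to\tfrac16\lambda^2q^2t^{-4/3}[1+O(\lambda)]\;,\qquad
\Omega_K\to-\tfrac38c\lambda\,t^{2/3}[1+O(\lambda)]\;.
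\]
During the last $e$-fold, $\Omega_K$ has a fixed sign and is of order
$\lambda$. The linear dependence on the amplitude in (\ref{main}) and
(\ref{omega}) is therefore optimal. The example also shows that an energy
condition is indispensable. Without one, we could let $q\to\infty$ at fixed
$\lambda$ and make $|\Omega_K|$ arbitrarily large.

Finally, consider a standing wave for $1/2\le t\le1$,
\begin{gather*}
ds^2=-dt^2+t^{4/3}\left(e^fdx^2+e^{-f}dy^2+dz^2\right) ,\\
f=\lambda t^{-2/3}\cos(3qt^{1/3})\cos qz\;,
\end{gather*}
with $\lambda q=c$ small and fixed. By (\ref{con})--(\ref{shear}), the source
differs from the same dust by a multiple of
$\ddot f+2\dot f/t-t^{-4/3}f_{zz}=O(\lambda)$ and by terms quadratic in the
first derivatives of $f$. So (ii) holds for small $c$ and $\lambda$. Here
$|\sigma|^2=\dot f^2/2$ and $R=-t^{-4/3}f_z^2/2$, and as $\lambda\to0$,
\[
\kappa=-\frac{c^2}{24}\,t^{-8/3}\cos(6qt^{1/3})+o(1)\;.
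\]
The curvature term oscillates with a fixed amplitude, although $\epsilon\to0$.
Hence $\dot Y$ cannot be dropped from (\ref{main}), and the time average in
(\ref{omega}) is necessary. The Hubble rate nevertheless obeys (\ref{track}) at
every instant.

\section{Conclusion}

The flatness argument of \cite{nik} survives the loss of exact symmetry. If
the gravitational field is homogeneous and isotropic to within $\epsilon$ on a
region of at least the Hubble size, then the mean curvature parameter is
$O(\epsilon)$. For as long as this remains true, the Hubble rate stays within a
relative distance $O(\epsilon)$ of that of a flat universe with the same mean
matter and some additional radiation. Away from very compact objects, the
amplitude is estimated to be $10^{-4}$ or less in the standard cosmological
model \cite{gw2}. We have not evaluated $C$, so we claim the scaling with
$\epsilon$ and not a numerical bound on $\Omega_K$.

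For the Friedmann equations, the result also goes beyond \cite{gw}. It applies
to a single spacetime, has an error term of optimal order, and needs no
hypothesis on derivatives. The fields $N$, $\phi$ and $\beta$ need only be
bounded, so potentials as deep as those of neutron stars are admitted. In
return, we use the dominant rather than the weak energy condition, and we fix a
gauge, whereas \cite{gw} allows any gauge and any background.

The result has the following limitations. The existence of the coordinates
(\ref{gauge}) is assumed. They differ from the Lorentz covariant choice
tentatively suggested in \cite{nik}. Black holes, at which the bounds on $N$
and $\phi$ are expected to fail, are not covered. Finally, the two theorems
concern solutions of the Einstein equation and hold in either interpretation of
gravity. What the NGI adds is a reason to regard the smallness of $\epsilon$ as
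the meaning of approximate homogeneity. The theorems do not explain why the
Universe is approximately homogeneous in this sense, but they show that, if it
is, its flatness needs no further explanation.

\end{document}
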